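\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathrm{B}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title[]{On point-finite normal tilings of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex tilings of infinite dimensional spaces in which both the
size of the tiles and the number of tiles through a point are controlled.

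We prove in {\sf ZFC} that every real Hilbert space, of any density, has a
point-finite tiling by closed convex sets whose inner and outer radii are
bounded from below and from above by absolute constants. We also prove that
every convex tiling of an infinite dimensional reflexive space with uniform
bounds on these radii has a point lying in at least three tiles.

The first result strengthens Preiss's theorem of 2010 on the separable Hilbert
space. The second shows that in such reflexive spaces the tilings of order
two of Marchese and Zanco cannot be made normal.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Corson (\cite{corson}), a cover of an infinite dimensional
reflexive Banach space by bounded convex sets is never locally finite.
Corson asked whether every Banach space has at least a point-finite cover by
bounded convex sets with nonempty interiors. Marchese and Zanco answered this
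positively in \cite{mz}. In fact, every Banach space has a convex
tiling\footnote{A \emph{convex tiling} is a cover by closed convex sets, called
\emph{tiles}, whose interiors are nonempty and pairwise disjoint. It is
\emph{point-finite} if each point lies in finitely many tiles, and it has
\emph{order} at most $n$ if each point lies in at most $n$ tiles.}
of order two by bounded sets.

Another line of research concerns the size of the tiles. A tiling is
\emph{normal} if there are $0<r<R$ such that every tile contains a ball of
radius $r$ and lies in the concentric ball of radius $R$. Klee showed in
\cite{klee} that $\ell_1(\kappa)$ is a disjoint union of closed unit balls when
$\kappa^\omega=\kappa$. So in this space one can have the best possible control
of both the size and the order. In Hilbert spaces even the existence of a normal
convex tiling is delicate. The Voronoi cells of a net are convex, but they
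miss the points which have no nearest point in the net (see \cite{fl} for related
problems). Preiss constructed a normal convex tiling of the separable Hilbert
space in \cite{preiss}, and normal tilings of other spaces were studied in
\cite{dg}. More recently, De Bernardi, Russo and Somaglia obtained in \cite{drs}
a point-countable tiling of $\ell_2(\kappa)$ by translates of one bounded convex
body, again for $\kappa^\omega=\kappa$.

These results leave open whether the two lines can be joined, that is, whether
an infinite dimensional Hilbert space has a convex tiling which is both normal
and point-finite. Our first result gives a positive answer, with no
restriction on the density.

\begin{theorem}\label{thm:hilbert}
Every real Hilbert space admits a point-finite normal convex tiling.
One can take $r=1/12$ and $R=429$.
\end{theorem}
\begin{proof} See Section \ref{sec:proof}.
\end{proof}

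We have not tried to optimize the constants. By Corson's theorem,
point-finiteness cannot be improved to local finiteness in infinite dimensions.
Our second result says that it cannot be improved to order two either.

\begin{theorem}\label{thm:order}
Suppose that $X$ is an infinite dimensional reflexive Banach space. Then every
normal convex tiling of $X$ has a point which lies in at least three tiles.
\end{theorem}
\begin{proof} See Section \ref{sec:negproof}.
\end{proof}

Normality cannot be dropped here, by \cite{mz}, and reflexivity cannot be
dropped, by \cite{klee}.

Let us describe the proof of Theorem \ref{thm:hilbert} and its relation to earlier
work. As in Preiss's construction, we exhaust the space by an increasing
sequence of convex sets, divide each layer according to the first violated
inequality, and finish with Voronoi cells. We make room for balls inside the
pieces by giving them coordinates of their own. This idea is due to Klee
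\cite{klee} and is also basic in \cite{drs}.

Two further ingredients are needed. The first is a way of cutting an
\emph{open} half-space into \emph{closed} convex sets, point-finitely and
without making them thin (Lemmas \ref{lem:open} and \ref{lem:pieces}). It prevents
infinitely many pieces from meeting on their common boundary. The second is the use
of rapidly growing $\ell_1$-balls in place of finite dimensional subspaces
(Lemma \ref{lem:deep}), which makes the construction independent of the density.

Section \ref{sec:prelim} fixes the notation and collects auxiliary facts.
Theorem \ref{thm:hilbert} is proved in Section \ref{sec:positive} and
Theorem \ref{thm:order} in Section \ref{sec:negative}. These two sections are
independent of each other. We were not able to decide the following.

\begin{question}$ $
\begin{enumerate}
\item Does an infinite dimensional Hilbert space admit a normal convex tiling of
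finite order?
\item Does every reflexive Banach space admit a point-finite normal convex tiling?
\end{enumerate}
\end{question}

Concerning the second question, our construction relies on the convexity of
Voronoi cells, which is special to Hilbert spaces.

\section{Preliminaries}\label{sec:prelim}

All spaces are real, and $\N=\{0,1,2,\dots\}$. The closed ball with center $x$
and radius $r$ is denoted by $\B(x,r)$. For $x\in\ell_2(\Gamma)$ we write
$x(\gamma)$ for its coordinates, $\|x\|$ for its norm and
$\|x\|_1=\sum_\gamma|x(\gamma)|$. The unit vectors are denoted by $e_\gamma$.
If $\varphi$ is a continuous affine function, then $\varphi'=\varphi-\varphi(0)$
is its linear part. A \emph{convex body} is a closed convex set with nonempty
interior. A functional $f\neq0$ \emph{supports} a set $A$ at $z\in A$ if
$f(z)=\sup_A f$.

Given a tiling, a point is \emph{regular} if it has a neighborhood which meets
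only finitely many tiles, and \emph{singular} otherwise. Interior points of
tiles are regular, and they form a dense set.

The following two lemmas will be used in Section \ref{sec:positive}.

\begin{lemma}\label{lem:open}
Suppose that $x\in\ell_2(\Gamma)$, $a\in\R$ and $b_1,b_2,\ldots\in\Gamma$ are
distinct.
\begin{enumerate}
\item If $a>0$, then $a>x(b_j)+j^{-1/2}$ for all but finitely many $j$.
\item If $a\geq x(b_j)+j^{-1/2}$ for all but finitely many $j$, then $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $x(b_j)\to0$. In (2), if $a\leq0$, then
$x(b_j)^2\geq 1/j$ for all large $j$, which is impossible in $\ell_2(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:nearest}
Suppose that $\delta,a>0$ and that $S\subseteq\ell_2(\Gamma)$ is a nonempty,
bounded and weakly closed set of vectors with coordinates in $\delta\Z$.
Let $\gamma_y$, for $y\in S$, be distinct elements of $\Gamma$ at which all
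members of $S$ vanish, and put
$$
T=\{y+\sigma a e_{\gamma_y}: y\in S,\ \sigma=\pm1\}.
$$
Then distinct points of $T$ are at distance at least $a\sqrt2$, and for every
$x\in\ell_2(\Gamma)$ the set of points of $T$ nearest to $x$ is nonempty and finite.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second it is enough to show that there is no
sequence of distinct points $t_i=y_i+\sigma_iae_{\gamma_{y_i}}$ of $T$ with
$\|x-t_i\|\to\dist(x,T)$.

Suppose that there is one. Passing to a subsequence, we may assume that the $y_i$
are distinct, converge weakly to some $y\in S$ and differ from $y$.
Then $\|y_i-y\|\geq\delta$ and $t_i-y\to0$ weakly, so
$$
\|x-t_i\|^2=\|x-y\|^2+\|y_i-y\|^2+a^2+o(1).
$$
Hence $\dist(x,T)^2\geq\|x-y\|^2+\delta^2+a^2$. But for a suitable sign $\sigma$ we
have $\|x-y-\sigma ae_{\gamma_y}\|^2\leq\|x-y\|^2+a^2$, a contradiction.
\end{proof}

In Section \ref{sec:negative} we use the following classical results.
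\begin{enumerate}[(A)]
\item A cover of an infinite dimensional reflexive space by bounded convex
sets is not locally finite (\cite{corson}).
\item A nonempty weakly compact subset of a Banach space has nonempty relatively
weakly open subsets of arbitrarily small diameter (see \cite{namioka}).
\item A continuous convex function on a reflexive space is Fr\'echet
differentiable at a dense set of points (see \cite{phelps}).
\item If a continuous sublinear functional $p$ is Fr\'echet differentiable at $z$
with derivative $h$, and $f_i\leq p$ are linear functionals with $f_i(z)\to p(z)$,
then $\|f_i-h\|\to0$ (\v Smulyan's lemma, see \cite{phelps}).
\end{enumerate}

\begin{definition}\label{df:tame}
A bounded convex body $A$ in a Banach space $X$ is \emph{tame at} $z\in\partial A$
if there is a finite dimensional $E\subseteq X^*$ such that $\dist(f_i,E)\to0$
for every bounded sequence $(f_i)$ in $X^*$ satisfying $\sup_Af_i-f_i(z)\to0$.
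\end{definition}

\begin{lemma}\label{lem:tame}
Suppose that $A$ is a bounded convex body in a reflexive space.
\begin{enumerate}
\item $A$ is tame at a dense set of points of $\partial A$.
\item If $C\subseteq\partial A$ is a convex body relative to a closed hyperplane,
then $A$ is tame at a dense set of points of the relative boundary of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $0\in\inte A$. Let $p$ be the Minkowski functional of $A$.
By (C) and homogeneity, $p$ is Fr\'echet differentiable at a dense set of points
$z\in\partial A$. Fix such a $z$, with derivative $h$, and let $(f_i)$ be as in
Definition \ref{df:tame}. Put $s_i=\sup_Af_i$. Along a subsequence on which
$s_i\to0$ we have $\|f_i\|\to0$. Along a subsequence on which $s_i$ stays away
from $0$ we have $f_i/s_i\to h$ by (D). So $E=\R h$ works.

(2) Let $Y$ be the subspace parallel to the hyperplane. By (1), applied in the
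hyperplane, $C$ is tame at a dense set of points $z$ of its relative boundary.
Fix such a $z$ and a witness $E_0\subseteq Y^*$. Then $E=\{f: f|Y\in E_0\}$ is finite
dimensional, and $\dist(f,E)=\dist(f|Y,E_0)$ by the Hahn--Banach theorem.
Since $0\leq\sup_Cf-f(z)\leq\sup_Af-f(z)$, the space $E$ witnesses that $A$ is tame
at $z$.
\end{proof}

\section{Positive result for Hilbert spaces}\label{sec:positive}

Throughout this section $H=\ell_2(\Gamma)$, where $\Gamma$ has infinite cardinality
$\kappa$. We fix a partition of $\Gamma$ into sets $\Gamma_n$, $n\in\N$, each of
cardinality $\kappa$. For every $n\in\N$ we choose pairwise distinct coordinates
$$
c_n,\qquad k_{n,\alpha}\ \ (\alpha<\kappa),\qquad b_{n,j}\ \ (j\geq1)
$$
in $\Gamma_{n+1}$. We also fix a dense subset $\{g_\alpha:\alpha<\kappa\}$ of
$\B(0,1)$.

\subsection{An increasing sequence of convex bodies}

Put $M_0=0$ and $M_{n+1}=260(M_n+2)$. Let
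$$
D_n=\{x\in H:\supp(x)\subseteq\Gamma_0\cup\dots\cup\Gamma_n,\ \|x\|_1\leq M_n\},
\qquad h_n(g)=\sup_{x\in D_n}\langle g,x\rangle.
$$
The sets $D_n$ are closed, convex and increasing, and their union contains all
finitely supported vectors. The function $h_n$ is continuous and
$0\leq h_n(g)\leq M_n\|g\|$.

\begin{definition}\label{df:U}
For $n\in\N$ and $\alpha<\kappa$ define
\begin{align*}
f_{n,\alpha}(x)&=x(c_n)+x(k_{n,\alpha})
+\tfrac16\big(\langle g_\alpha,x\rangle-h_n(g_\alpha)\big)-1,\\
f_{n,\kappa}(x)&=-x(c_n)-1,
\end{align*}
and let
$$
U_n=\{x\in H: f_{m,\alpha}(x)\leq0\text{ for all }m\geq n\text{ and }\alpha\leq\kappa\}.
$$
\end{definition}

The sets $U_n$ are closed, convex and increasing.

\begin{lemma}\label{lem:U}
The following assertions hold.
\begin{enumerate}
\item If $p\in D_n$, $m\geq n$ and $\alpha\leq\kappa$, then $f_{m,\alpha}(p)\leq-1$.
\item $D_n+\B(0,1/2)\subseteq U_n\subseteq D_n+\B(0,12)$ for every $n\in\N$.
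\item $H=\bigcup_{n\in\N}U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $p\in D_m$, so $p$ vanishes on $\Gamma_{m+1}$ and
$\langle g,p\rangle\leq h_m(g)$ for every $g$. This gives (1).
Since $\|f_{m,\alpha}'\|<2$, item (1) implies the first inclusion in (2), and that
inclusion implies (3).

For the second inclusion, let $x\in U_n\setminus D_n$ and let $p$ be the point of
$D_n$ nearest to $x$. For $g=(x-p)/\|x-p\|$ we have
$\langle g,x\rangle-h_n(g)=\|x-p\|$. Choose distinct ordinals $\alpha_i<\kappa$ with
$g_{\alpha_i}\to g$. Then $x(k_{n,\alpha_i})\to0$, so the inequalities
$f_{n,\alpha_i}(x)\leq0$ yield
$$
x(c_n)+\tfrac16\|x-p\|-1\leq0.
$$
As $f_{n,\kappa}(x)\leq0$ means that $x(c_n)\geq-1$, we get $\|x-p\|\leq12$.
\end{proof}

\subsection{Cutting the layers}

For $n\in\N$ and $\alpha\leq\kappa$ put
$$
\Omega_{n,\alpha}=\{x\in U_{n+1}: f_{n,\alpha}(x)>0\text{ and }
f_{n,\beta}(x)\leq0\text{ for all }\beta<\alpha\}.
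$$
For a fixed $n$, these sets are pairwise disjoint and their union is
$U_{n+1}\setminus U_n$. By Lemma \ref{lem:U}(3), the set $U_0$ and the sets
$\Omega_{n,\alpha}$ form a partition of $H$.

The sets $\Omega_{n,\alpha}$ need not be closed, and a point could lie in the
closures of infinitely many of them. So we do not take closures. Instead we exhaust
each $\Omega_{n,\alpha}$ from within, using the affine functions
$$
\psi_{n,j}(x)=x(b_{n,j})+j^{-1/2}\qquad(j\geq1).
$$

\begin{definition}\label{df:P}
For $n,j\in\N$ and $\alpha\leq\kappa$, let $\F_{n,\alpha,j}$ consist of the following
affine functions:
\begin{enumerate}[(I)]
\item $f_{m,\beta}$ for $m>n$ and $\beta\leq\kappa$;
\item $f_{n,\beta}$ for $\beta<\alpha$;
\item $\psi_{n,i}-f_{n,\alpha}$ for $i>j$;
\item $f_{n,\alpha}-\psi_{n,j}$, provided that $j\geq1$.
\end{enumerate}
Put $P_{n,\alpha,j}=\{x\in H:\varphi(x)\leq0\text{ for all }\varphi\in\F_{n,\alpha,j}\}$.
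\end{definition}

Each $P_{n,\alpha,j}$ is closed and convex. For $\varphi\in\F_{n,\alpha,j}$ we have
\begin{equation}\label{eq:bounds}
0<\|\varphi'\|\leq\sqrt3+\tfrac16<2,
\end{equation}
and if $\varphi$ is of type (II), (III) or (IV), then
\begin{equation}\label{eq:zero}
\varphi(0)\leq M_n+2.
\end{equation}

\begin{lemma}\label{lem:pieces}
Suppose that $n\in\N$ and $\alpha\leq\kappa$. The sets $P_{n,\alpha,j}$, $j\in\N$,
have pairwise disjoint interiors, their union is $\Omega_{n,\alpha}$, and each point
lies in finitely many of them.
\end{lemma}

\begin{proof}
If $x\in P_{n,\alpha,j}$, then $f_{n,\alpha}(x)>0$ by (III) and
Lemma \ref{lem:open}(2). Together with (I) and (II) this gives
$x\in\Omega_{n,\alpha}$.

Conversely, let $x\in\Omega_{n,\alpha}$. By Lemma \ref{lem:open}(1), the set
$$
J=\{0\}\cup\{i\geq1: f_{n,\alpha}(x)\leq\psi_{n,i}(x)\}
$$
is finite. The point $x$ lies in $P_{n,\alpha,j}$ for $j=\max J$, and by (IV) it
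lies in no $P_{n,\alpha,j}$ with $j\notin J$.

Finally, if $j<i$, then the nonconstant affine function $f_{n,\alpha}-\psi_{n,i}$ is
nonnegative on $P_{n,\alpha,j}$ and nonpositive on $P_{n,\alpha,i}$.
\end{proof}

\subsection{Deep points}

We now show that each piece is uniformly thick near each of its points.

\begin{lemma}\label{lem:deep}
For every $x\in P_{n,\alpha,j}$ there is $q\in D_{n+1}$ such that
$\|x-q\|\leq428$ and $\varphi(q)\leq-1$ for all $\varphi\in\F_{n,\alpha,j}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:U}(1), the functions of type (I) are at most $-1$ on all of
$D_{n+1}$. So below $\varphi$ denotes any function of type (II), (III) or (IV).

Since $x\in U_{n+1}$, Lemma \ref{lem:U}(2) gives $p\in D_{n+1}$ with
$\|x-p\|\leq12$. By \eqref{eq:bounds} we have $\varphi(p)\leq24$. Put
$$
\theta=\frac{260}{M_{n+1}}=\frac1{M_n+2},\qquad p^*=(1-\theta)p.
$$
Then $\|p-p^*\|\leq260$ and $\|p^*\|_1\leq M_{n+1}-260$. By \eqref{eq:zero},
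\begin{equation}\label{eq:pstar}
\varphi(p^*)=(1-\theta)\varphi(p)+\theta\varphi(0)\leq25.
\end{equation}
Now consider the vector
$$
u=-e_{c_n}+2e_{k_{n,\alpha}}+2e_{b_{n,j}},
$$
where the second term is omitted if $\alpha=\kappa$ and the third is omitted if
$j=0$. It is supported by $\Gamma_{n+1}$, and $\|u\|\leq3$, $\|u\|_1\leq5$. In
particular, $|\frac16\langle g_\beta,u\rangle|\leq\frac12$ for every $\beta<\kappa$.
Therefore
$$
f_{n,\beta}'(u)\leq-\tfrac12\ \text{ for }\beta<\alpha,
\qquad \tfrac12\leq f_{n,\alpha}'(u)\leq\tfrac32.
$$
Moreover, $\psi_{n,i}'(u)=0$ for $i>j$, and $\psi_{n,j}'(u)=2$ if $j\geq1$.
In each of the three cases we obtain $\varphi'(u)\leq-\frac12$.

Put $q=p^*+52u$. Then $\|q\|_1\leq M_{n+1}$, so $q\in D_{n+1}$. By \eqref{eq:pstar}
we have $\varphi(q)\leq25-26=-1$. Finally, $\|x-q\|\leq12+260+156=428$.
\end{proof}

\begin{lemma}\label{lem:tiles}
Suppose that $P=P_{n,\alpha,j}$ is nonempty. There are a set $T\subseteq P$ and
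closed convex sets $A_t$, $t\in T$, with union $P$ and with pairwise disjoint
interiors, such that each point lies in finitely many of them and
$$
\B(t,1/12)\subseteq A_t\subseteq\B(t,429)\quad\text{for all }t\in T.
$$
\end{lemma}

\begin{proof}
Put $\delta=1/(16M_{n+1})$. Let $S$ be the set of all $y\in D_{n+1}$ with coordinates
in $\delta\Z$ such that $\varphi(y)\leq-\frac12$ for all $\varphi\in\F_{n,\alpha,j}$.
The set $S$ is bounded and weakly closed. Its elements have finite supports, so
$|S|\leq\kappa$. By \eqref{eq:bounds}, we have $\B(y,1/4)\subseteq P$ for $y\in S$.

Let $x\in P$ and let $q$ be given by Lemma \ref{lem:deep}. Round each coordinate of $q$
towards zero to a multiple of $\delta$, and call the resulting vector $y$. Then
$y\in D_{n+1}$ and
$$
\|q-y\|^2\leq\delta\|q\|_1\leq\tfrac1{16}.
$$
So $y\in S$ by \eqref{eq:bounds}, and $\|x-y\|\leq428+\frac14$.

Choose distinct coordinates $\gamma_y\in\Gamma_{n+2}$ for $y\in S$, and let $T$ be
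the set of Lemma \ref{lem:nearest} for $a=1/8$. Then $\B(t,1/8)\subseteq P$ for every
$t\in T$, and $\dist(x,T)<429$ for every $x\in P$. Put
$$
A_t=\{x\in P:\|x-t\|\leq\|x-s\|\text{ for all }s\in T\}.
$$
These sets are closed and convex, and $A_t\subseteq\B(t,429)$. Two of them are
separated by the hyperplane bisecting the corresponding points of $T$. By
Lemma \ref{lem:nearest} they cover $P$ and each point lies in finitely many of them.
Distinct points of $T$ are at distance at least $\sqrt2/8>1/6$, so
$\B(t,1/12)\subseteq A_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hilbert}}\label{sec:proof}

In a finite dimensional Hilbert space, the Voronoi cells of a maximal $1$-separated
set are as required. So consider $H=\ell_2(\Gamma)$ with $\Gamma$ infinite.
As tiles we take $U_0$ and all the sets obtained by applying Lemma \ref{lem:tiles} to
the nonempty sets $P_{n,\alpha,j}$.

Since $D_0=\{0\}$, Lemma \ref{lem:U}(2) gives
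$\B(0,1/2)\subseteq U_0\subseteq\B(0,12)$. Thus all tiles satisfy the required bounds
on the radii. The set $U_0$ and the sets $\Omega_{n,\alpha}$ partition $H$, so by
Lemmas \ref{lem:pieces} and \ref{lem:tiles} the tiles cover $H$ and have pairwise
disjoint interiors.

A point of $U_0$ lies in no other tile. Any other point lies in exactly one set
$\Omega_{n,\alpha}$. Hence it lies in finitely many sets $P_{n,\alpha,j}$, and in
finitely many tiles inside each of them. So the tiling is point-finite.
\hfill$\square$

\section{Negative result for tilings of order two}\label{sec:negative}

In this section we fix a normal convex tiling of an infinite dimensional reflexive
space $X$. For each tile $A$ we fix a point $c_A$ such that
$\B(c_A,r)\subseteq A\subseteq\B(c_A,R)$. Let $\Sigma$ be the set of singular points.
It is nonempty by (A).

\subsection{A common direction at singular points}

For $z\in\Sigma$, let $\Phi(z)$ be the set of all $c\in X$ with the following property:
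for every open $U\ni z$ and every weakly open $W\ni c$, infinitely many tiles $A$ meet
$U$ and satisfy $c_A\in W$. By weak compactness, $\Phi(z)$ is a nonempty subset of
$\B(z,R)$. The graph of $\Phi$ is closed when $\Sigma$ has the norm topology and $X$
has the weak topology. The next lemma is the usual argument with minimal upper
semicontinuous maps (cf. \cite{phelps}).

\begin{lemma}\label{lem:selection}
There are $z_0\in\Sigma$, an open ball $V$ with center $z_0$ and radius
$\rho_0\leq r/4$, and a point $c^*\in X$ such that
$\Phi(z)\cap\B(c^*,r/4)\neq\emptyset$ for all $z\in\Sigma\cap V$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the intersection of $\Sigma$ with an open ball of radius $1$
centered at a singular point. Let $K$ be a closed ball, with the weak topology,
which contains $\Phi(z)$ for all $z\in\Sigma_0$. Consider the closed subsets of
$\Sigma_0\times K$ which lie in the graph of $\Phi$ and project onto $\Sigma_0$.
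By compactness of $K$ and Zorn's lemma, there is a minimal one, $G$.

Let $K_0$ be the weak closure of the projection of $G$ to $K$. By (B), there is a
weakly open $W$ such that $K_0\cap W\neq\emptyset$ and $\diam(K_0\cap W)\leq r/4$.
The set $G\setminus(\Sigma_0\times W)$ is a proper closed subset of $G$. Its
projection to $\Sigma_0$ is closed, since $K$ is compact, and by minimality it omits
some $z_0\in\Sigma_0$. So for all $z\in\Sigma$ close to $z_0$ the section of $G$ over
$z$ lies in $K_0\cap W$. Any $c^*\in K_0\cap W$ is as required.
\end{proof}

From now on $z_0$, $V$, $\rho_0$ and $c^*$ are fixed.

\begin{lemma}\label{lem:wall}
Suppose that a tile $A$ is tame at a point $z\in\Sigma\cap V$, and that
$\|v-(c^*-z_0)\|\leq r/4$. Then some functional $f$ supporting $A$ at $z$ satisfies
$f(v)>0$.
\end{lemma}

\begin{proof}
Let $E$ witness the tameness and take $c\in\Phi(z)\cap\B(c^*,r/4)$. Since $E$ is
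finite dimensional, there are tiles $A_i\neq A$ such that $\dist(z,A_i)\to0$ and
$g(c_{A_i})\to g(c)$ for all $g\in E$. Choose $f_i\in X^*$ of norm one with
$\sup_Af_i\leq\inf_{A_i}f_i$. Then
$$
0\leq\sup_Af_i-f_i(z)\leq\dist(z,A_i)\to0
\quad\text{and}\quad f_i(c_{A_i})\geq f_i(z)+r.
$$
By tameness we may assume that $f_i$ converges in norm to some $f\in E$. This $f$ has
norm one and supports $A$ at $z$. As the points $c_{A_i}$ are bounded, we get
$f(c-z)\geq r$. Finally, $\|v-(c-z)\|\leq3r/4$, so $f(v)\geq r/4$.
\end{proof}

\subsection{Facets}

For the rest of the section we suppose, aiming at a contradiction, that no point
lies in three tiles.

If $A$ and $A'$ are distinct tiles, then $A\cap A'$ lies in a hyperplane separating
them. We call $A\cap A'$ a \emph{facet} if it has nonempty interior relative to this
hyperplane. Near a point of the relative interior of a facet, $A$ and $A'$ coincide
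with the two half-spaces determined by the hyperplane.

\begin{lemma}\label{lem:facet}
A point $z$ of the boundary of a tile $A$ is regular if and only if it lies in the
relative interior of a facet $A\cap A'$. All points of the relative boundary of a
facet are singular.
\end{lemma}

\begin{proof}
If $z$ is in the relative interior of a facet $A\cap A'$, then $z\in\inte(A\cup A')$,
and no third tile meets this open set. So $z$ is regular.

Conversely, if $z$ is regular, then the tiles containing $z$ cover a ball around $z$.
Since $z\in\partial A$, there are exactly two of them, $A$ and $A'$. A hyperplane
separating them cuts this ball into two halves, one contained in $A$ and the other in
$A'$. So $z$ is in the relative interior of $A\cap A'$. The last assertion follows,
because $z$ lies in no third tile.
\end{proof}

Fix $t>0$ such that $t(\|c^*-z_0\|+r/4)<\rho_0/2$. Interior points of tiles are dense,
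so there are a tile $A_0$ and a vector $v$ such that
$$
\|v-(c^*-z_0)\|\leq r/4\quad\text{and}\quad z_0+tv\in\inte A_0.
$$
We have $t\|v\|<\rho_0/2$, and $v\neq0$ since $z_0$ is singular.

Call $z\in\partial A$ a \emph{lower point} of a tile $A$ if $z+sv\in\inte A$ for some
$s>0$. The lower points form a relatively open subset of $\partial A$. Every functional
supporting $A$ at a lower point is negative on $v$. So Lemma \ref{lem:wall} shows that
\begin{equation}\label{eq:lower}
\text{a lower point of $A$ which lies in $V$ and at which $A$ is tame is regular.}
\end{equation}

\begin{lemma}\label{lem:flat}
Suppose that $L\subseteq V$ is a nonempty, connected and relatively open subset of
$\partial A$ consisting of lower points of a tile $A$. Then $L$ lies in the relative
interior of a single facet $A\cap A'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tame}(1) and \eqref{eq:lower}, the set $L$ contains a regular point.
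So it meets the relative interior of a facet $C=A\cap A'$.

Suppose that $L$ meets the relative boundary of $C$. By Lemma \ref{lem:tame}(2), it
contains a point of this boundary at which $A$ is tame. This point is regular by
\eqref{eq:lower} and singular by Lemma \ref{lem:facet}, which is impossible.

The set $C$ is closed and its relative interior is open in $\partial A$. Hence
$L\cap C$ is both closed and open in $L$, and the lemma follows from connectedness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}\label{sec:negproof}

We descend from $z_0+tv$ to $z_0$ and show that only finitely many tiles are crossed.
After a translation we may assume that $z_0=0$. Choose $0<\rho<\rho_0/2$ such that
$\B(tv,\rho)\subseteq\inte A_0$, and let $O$ be the open ball with center $0$ and
radius $\rho$.

Call a tile $A$ \emph{admissible} if for every $y\in O$ there is $s\leq t$ with
$y+sv\in\inte A$. So $A_0$ is admissible. For an admissible $A$ put
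$$
b_A(y)=\min\{s\in\R: y+sv\in A\}\qquad(y\in O).
$$
This function is convex and bounded above by $t$, hence continuous. The set
$$
L_A=\{y+b_A(y)v: y\in O\}
$$
is connected and consists of lower points of $A$. It is relatively open in
$\partial A$. Indeed, a point $z\in\partial A$ close to $y+b_A(y)v$ is a lower point,
so it is the first point of $A$ on the line $z+\R v$, and $z-b_A(y)v\in O$.

\smallskip
\noindent\textbf{Claim.}
\emph{There is $\delta>0$ with the following property. If $A$ is admissible and
$b_A(0)\geq0$, then $L_A$ lies in the relative interior of a facet $A\cap A'$, where
$A'$ is admissible and $b_{A'}(0)\leq b_A(0)-\delta$.}
\smallskip

By convexity, $b_A(y)\geq2b_A(0)-b_A(-y)\geq-t$ for $y\in O$. Hence
$L_A\subseteq\B(0,\rho+t\|v\|)\subseteq V$, and Lemma \ref{lem:flat} gives the facet
$A\cap A'$. If $z\in L_A$ and $s>0$ is small, then $z+sv\in\inte A$, and so
$z-sv\in\inte A'$. Thus $A'$ is admissible.

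Let $f$ be the functional of norm one with $\sup_{A'}f=\inf_Af$. Then $f(v)>0$ and $f$
is constant on $L_A$, so
$$
b_A(y)=b_A(0)-f(y)/f(v)\qquad(y\in O).
$$
Since $b_A\leq t$ and $b_A(0)\geq0$, it follows that $f(v)\geq\rho/t$. Moreover, for
$q=b_A(0)v$ we have $q+y\in L_A\subseteq A'$ whenever $y\in O$ and $f(y)=0$.

We have $f(q-c_{A'})\geq r$ and $\|q-c_{A'}\|\leq R$. Write $c_{A'}-q=w-sv$ with
$f(w)=0$. Then $s=f(q-c_{A'})/f(v)$, so
$$
\frac r{\|v\|}\leq s\leq\frac{Rt}\rho
\quad\text{and}\quad
\|w\|\leq N:=R+\frac{Rt\|v\|}\rho.
$$
For $\mu=\rho/(2N)$ we have $q-\mu w\in A'$, and therefore
$$
q-\frac{\mu s}{1+\mu}\,v=\frac1{1+\mu}(q-\mu w)+\frac\mu{1+\mu}\,c_{A'}\in A'.
$$
This proves the Claim with $\delta=\mu r/((1+\mu)\|v\|)$, which does not depend on $A$.

Starting from $A_0$, apply the Claim as long as possible. After finitely many steps we
obtain admissible tiles $A_0,\dots,A_k$ such that $b_{A_k}(0)<0$ and
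$b_{A_i}(0)\geq0$ for $i<k$.

If $k\geq1$ and $b_{A_{k-1}}(0)=0$, then $0\in L_{A_{k-1}}$, and $0$ is regular by
Lemma \ref{lem:facet}. Otherwise $sv\in\inte A_k$ for some $s>0$: take $s=t$ if $k=0$,
and $s$ slightly smaller than $b_{A_{k-1}}(0)$ if $k\geq1$. Since also
$b_{A_k}(0)v\in A_k$, convexity gives $0\in\inte A_k$, and again $0$ is regular.
This contradicts $0=z_0\in\Sigma$. \hfill$\square$

\end{document}
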